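\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Many-body critical phase at infinite repulsion: proof and hidden conserved charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A many-body critical (MBC) phase, with extended but nonthermal eigenstates, has been inferred from exact diagonalization of short quasiperiodic chains. Here we prove that such a phase exists in the thermodynamic limit of the extended Aubry-Andr\'e-Harper-Hubbard ring with infinite on-site repulsion, and we locate its boundaries exactly. Take hopping modulation $\mu>1$, potential $V<2\mu$, and rational approximants that avoid an explicit resonance. Then typical eigenstates have volume-law entanglement, while their half-chain particle number misses the thermal value by order $\sqrt L$, as in a localized system. Each neighboring phase has only one of these two properties. The volume law follows from an analyticity bound that holds for every orbital, so no mobility edge is involved. The failure of thermalization follows from an exactly conserved unitary, built from the zeros of the hopping and of its Aubry dual. The stability of the phase at finite interaction remains open.
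\end{abstract}
\maketitle

{\em Introduction.---}Highly excited states of isolated systems are usually sorted into two classes. States obeying the eigenstate thermalization hypothesis (ETH) have thermal expectation values and volume-law entanglement entropy (EE) \cite{ETH}. States with many-body localization (MBL) have neither \cite{MBL}. Wang, Cheng, Liu and Yu proposed a third class, the many-body critical (MBC) phase, in which a volume law coexists with nonthermal particle numbers \cite{Wang}. Their evidence came from the extended Harper chain with a nearest-neighbor interaction and at most $22$ sites. The two diagnostics go back to Refs.~\cite{Li15,Li16}, where their coexistence was found numerically for models with a mobility edge and for free fermions at the Aubry-Andr\'e critical point.

Whether this behavior survives in the thermodynamic limit is difficult to decide, and later studies of the model have remained numerical \cite{Roy}. The closest rigorous work is that of Tu, Li and Das Sarma \cite{Tu}, who solve an interacting chain with a designed hierarchy of mirror resonances. Its two phases resemble the ETH and MBL phases, apart from rare eigenstates. For the extended Harper operator itself, the Lyapunov exponent, the spectral type and bounds on the dimension of the spectrum are known \cite{JM,AJM,BJK}. These results do not say how an eigenstate of a large finite system divides between its two halves, and both diagnostics depend on that. To our knowledge their coexistence has not been proved in this model even without interaction.

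In this work we prove the coexistence in the region $\mu>1$, $V<2\mu$ of the Hubbard ring with infinite on-site repulsion, and show that it fails in both adjacent regions. We also identify the conserved quantity that causes it. Our interaction is a solvable one and differs from that of Ref.~\cite{Wang}. We therefore establish the phase, but not its stability at the finite coupling studied there.

{\em Model and phase diagram.---}We consider $N$ spin-$1/2$ fermions on a periodic ring of $L$ sites,
\begin{align}
H={}&\sum_{j,\sigma}\big[t_j(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm H.c.})+v_jn_{j\sigma}\big]
+U\sum_jn_{j\uparrow}n_{j\downarrow},\nonumber\\
t_j={}&1+\mu\cos[2\pi(j+\tfrac12)p/L+\delta],\nonumber\\
v_j={}&V\cos(2\pi jp/L+\delta),\label{H}
\end{align}
with $\mu,V>0$, $U=\infty$ and $N/L\to\nu\in(0,1)$. The fractions $p/L$ run through the continued-fraction approximants of an irrational $\alpha$ with bounded partial quotients. For $\alpha=(\sqrt5-1)/2$ they are ratios of Fibonacci numbers. A sample is a uniformly distributed phase $\delta$.

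At $U=\infty$ the particles cannot pass each other, and the eigenstates factorize as $\Psi=\phi_{\mathcal S}\otimes\chi$ \cite{OS,Kurlov}. Here $\chi$ is a state of the $N$ ordered spins with cyclic momentum $\Phi\in2\pi\mathbb Z/N$. The Slater determinant $\phi_{\mathcal S}$ fills a set $\mathcal S$ of $N$ eigenvectors $\psi_a$ of the Hermitian matrix
\begin{equation}
h_{j,j+1}=t_je^{ik},\qquad h_{jj}=v_j,\qquad k=\Phi/L.\label{h}
\end{equation}
The spectrum is degenerate, so we fix an eigenbasis by taking $\chi$ to be the momentum projections of spin strings. All lower bounds below hold for any other choice of the $\chi$.

Let $A$ be an arc of $\ell=\lfloor L/2\rfloor$ sites and put $\bar w=\ell/L$. We study the EE $S$ of $A$ and the deviation $O=\langle\Psi|N_A|\Psi\rangle-N\bar w$ of its particle number. We also need the Chebyshev values
\begin{equation}
b=T_L(-1/\mu),\qquad\tilde b=T_L(-V/2\mu).
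\end{equation}
Given $\kappa>0$, we call a size {\em regular} if $|b|,|\tilde b|\le1-\kappa$. For $\mu>1$ and $V<2\mu$, both numbers have the form $\cos L\varphi$. By Weyl's equidistribution theorem \cite{Weyl}, for almost every such $(\mu,V)$ all but a fraction $O(\sqrt\kappa)$ of the approximants are regular.

{\bf Theorem.} {\em Draw a sample and one of its eigenstates uniformly at random. For every $\varepsilon>0$ there is $c>0$, independent of $L$, such that for all large $L$ the bounds on $S$ and $O$ in Table~\ref{tab} hold with probability at least $1-\varepsilon$. In region II, $L$ is taken regular and $c$ depends on $\kappa$.}

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llccc}
 & region & $S$ & $|O|$ & $Q$\\ \hline
I & $\mu<1$, $V<2$ & $\ge cL$ & $\le\varepsilon\sqrt L$ & $\le\varepsilon$\\
II & $\mu>1$, $V<2\mu$ & $\ge cL$ & $\ge c\sqrt L$ & $\in[c,1-c]$\\
III & $V>2\max(1,\mu)$ & $\le\varepsilon L$ & $\ge c\sqrt L$ & $\ge1-\varepsilon$
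\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The extended (I), MBC (II) and localized (III) phases. The order parameter $Q$ is defined in Eq.~(\ref{Q}).}
\end{table}

The bounds also hold in the middle third of the spectrum, with probability at least $1-3\varepsilon$. The root mean square of $O$ over that third is, up to $O(1)$, the quantity $T$ of Ref.~\cite{Wang}. Hence $\langle S\rangle$ is of order $L$ and $\langle T\rangle$ is of order $\sqrt L$ in region II, whereas ETH requires $\langle T\rangle\to0$. The same proof covers hard-core bosons and free spinless fermions on a ring with a uniformly random flux.

{\em Orbital weights.---}Let $P$ project onto $A$, and let $w_a=\langle\psi_a|P|\psi_a\rangle$ be the weight of orbital $a$ in $A$. We define
\begin{equation}
Q=\frac4L\sum_a(w_a-\bar w)^2.\label{Q}
\end{equation}
Since $\sum_aw_a=\ell$, we have the sum rule
\begin{equation}
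\frac4L\sum_aw_a(1-w_a)=4\bar w(1-\bar w)-Q.\label{sum}
\end{equation}
The mean of $O^2$ over $\mathcal S$ is proportional to $LQ$, and the mean quantum variance of $N_A$ is asymptotically proportional to $L(1-Q)$. In the Supplemental Material (SM), Sec.~V, we deduce the Theorem from the following statement.

{\bf Proposition.} {\em With the conventions of the Theorem, the bounds on $Q$ in Table~\ref{tab} hold with probability at least $1-\varepsilon$ over $(\delta,\Phi)$. Moreover, in region II every orbital $a$ satisfies $c\le w_a\le1-c$ with probability at least $1-\varepsilon$.}

The last statement excludes a mixture of localized and extended orbitals, which is the mechanism of Ref.~\cite{Li15}. Regions I and III follow from the known Lyapunov exponent (SM, Sec.~IV). We now treat region II.

{\em Analyticity and entanglement entropy.---}We introduce the scaled phases
\begin{equation}
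x=L\delta+\pi p,\qquad y=Lk+\pi p.
\end{equation}
Let $\bar p$ be the inverse of $p$ modulo $L$. Increasing $x$ by $2\pi$ translates the ring by $\bar p$ sites, and increasing $y$ by $2\pi$ is a gauge transformation. Thus $w_a$ is $2\pi$-periodic in $y$, and
\begin{equation}
w_a^{A}(x+2\pi,y)=w_a^{A+\bar p}(x,y).\label{cov}
\end{equation}
The secular equation takes the Chambers form \cite{Chambers,HK}
\begin{align}
\det(z-h)&=C_L[\Delta(z)-f(x,y)],\nonumber\\
f(x,y)&=(\cos x-b)(\cos y-\tilde b),\label{chambers}
\end{align}
where $|C_L|=4(\mu/2)^L$ and the real polynomial $\Delta$ is independent of $x$ and $y$ (SM, Sec.~I).

A change of $x$ by $O(1)$ changes $h$ by $O(1/L)$, which can be far larger than the level spacing. Nevertheless the orbitals respond smoothly. Let $[f_-,f_+]$ be the range of $f$ for real arguments, and let $\Omega$ be the complex plane slit along $(-\infty,f_-]$ and $[f_+,\infty)$.

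{\bf Lemma 1.} {\em Each eigenprojector $\Pi_a=|\psi_a\rangle\langle\psi_a|$ extends to a holomorphic function on $\{(x,y)\in\mathbb C^2:f(x,y)\in\Omega\}$, of rank at most one, with
\begin{equation}
\|\Pi_a(x,y)\|\le\frac{4d}{\varrho}\,e^{|{\rm Im}\,x|+|{\rm Im}\,y|}.\label{anal}
\end{equation}
Here $\varrho={\rm dist}(f,\partial\Omega)$ and $d=\max_\pm|f-f_\pm|$.}

The proof is in SM, Sec.~II. The bound involves neither the orbital nor its distance to other levels. For regular sizes, $f$ reaches $f_\pm$ only at points of $(\pi\mathbb Z)^2$. The remaining set $\mathcal D=\mathbb R^2\setminus(\pi\mathbb Z)^2$ is connected, and this allows a scaling limit.

{\bf Lemma 2.} {\em Take any sequence of regular sizes, with an arc $A$ and an orbital $a$ chosen for each. Along a subsequence, $\bar p/L$ tends to an irrational $\beta$, and $w_a$ and $Q$ converge locally uniformly on $\mathcal D$ to real-analytic functions $w_\infty$ and $Q_\infty$.

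Let $g$ be one of $w_a$, $1-w_a$ and $Q$. If no such limit of $g$ vanishes identically, then for every $\varepsilon>0$ there is $c>0$ such that ${\rm Prob}(g\ge c)\ge1-\varepsilon$ for all large regular $L$ and all $a$.}

This is proved in SM, Sec.~II, and the volume law follows directly. Since $\beta$ is irrational, there is a fixed $R$ such that, for large $L$ in the subsequence, the arcs $A+r\bar p$ with $0\le r<R$ cover the ring, and so do their complements. By Eq.~(\ref{cov}),
\begin{equation}
1\le\sum_{r=0}^{R-1}w_\infty(x+2\pi r,y)\le R-1
\end{equation}
on $\mathcal D$. So neither $w_\infty$ nor $1-w_\infty$ vanishes identically, and Lemma 2 gives the last statement of the Proposition. By Markov's inequality, with probability at least $1-2\varepsilon$ half of the orbitals have $w_a\in[c,1-c]$. Equation (\ref{sum}) then gives $1-Q\ge2c(1-c)$.

{\em Hidden charge and thermalization properties.---}It remains to bound $Q$ from below. In the plane-wave basis $\langle j|m\rangle=e^{2\pi ipmj/L}/\sqrt L$, the matrix $h$ is again a nearest-neighbor ring. This is Aubry duality, and the dual hopping is $\langle m+1|h|m\rangle=e^{i\delta}\tau_m$ with
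\begin{equation}
\tau_m=V/2+\mu\cos[k+2\pi(m+\tfrac12)p/L].\label{tau}
\end{equation}
One has $\prod_jt_j\propto b-\cos x$ and $\prod_m\tau_m\propto\tilde b-\cos y$. In region II both products have real zeros, while in regions I and III at least one has none.

Put $\xi=2\arccos b$ and $\eta=2\arccos\tilde b$, and let $x_{1,2}=\mp\xi/2$ and $y_{1,2}=\mp\eta/2$. At $x=x_i$ some $t_{n_i}$ vanishes. The ring is then cut, and its flux can be gauged away. Let $X_i$ be diagonal in $j$, with entries $[(j-n_i-1)\bmod L]/L$. These increase by $1/L$ across every bond except the cut one, so
\begin{equation}
h(x_i,y+\eta)=e^{-i\eta X_i}\,h(x_i,y)\,e^{i\eta X_i}.\label{g1}
\end{equation}
Likewise some $\tau_{m_i}$ vanishes at $y=y_i$. With $\tilde X_i$ diagonal in $m$, with entries $[(m-m_i-1)\bmod L]/L$,
\begin{equation}
h(x+\xi,y_i)=e^{i\xi\tilde X_i}\,h(x,y_i)\,e^{-i\xi\tilde X_i}.\label{g2}
\end{equation}
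Related generators of nearly isospectral flows were used in Ref.~\cite{BJK} to cover the spectrum, and almost conserved operators for the critical Harper model were built in Ref.~\cite{LiYou}. Here the flows are exact and close into a rectangle. The two routes from $(x_1,y_1)$ to $(x_2,y_2)$ must give the same matrix, so
\begin{equation}
W=e^{i\eta X_1}e^{-i\xi\tilde X_2}e^{-i\eta X_2}e^{i\xi\tilde X_1}\label{W}
\end{equation}
commutes with $h(x_1,y_1)$.

At this point $f=0$ lies strictly between $f_-$ and $f_+$, so the spectrum is simple. Hence $W\psi_a=\lambda_a\psi_a$ with $|\lambda_a|=1$, and $\Tr[(P-\bar w)W]=\sum_a(w_a-\bar w)\lambda_a$. The Cauchy-Schwarz inequality gives a bound of Mazur type \cite{Mazur},
\begin{equation}
Q(x_1,y_1)\ge4\,\Big|\frac1L\Tr[(P-\bar w)W]\Big|^2.\label{mazur}
\end{equation}
The diagonal of $W$ varies on the scale of the whole ring. We compute it in SM, Sec.~III, with the following result.

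{\bf Lemma 3.} {\em Along a further subsequence, $L^{-1}\Tr[(P-\bar w)W]\to G(s)$ whenever the left end of $A$, divided by $L$, tends to $s$. The function $G$ is continuous on the circle and does not vanish identically.}

We may assume that $x_1$, $y_1$ and the position $s$ converge. Equations (\ref{cov}) and (\ref{mazur}) give $Q_\infty(x_1+2\pi r,y_1)\ge4|G(s+r\beta)|^2$ for every integer $r$. The points $s+r\beta$ are dense, so $Q_\infty\not\equiv0$. Lemma 2 now yields $Q\ge c$ with probability at least $1-\varepsilon$, which completes the Proposition in region II. Although $W$ is constructed only at isolated values of $(\delta,\Phi)$, analyticity carries its effect to typical ones.

The order parameter can be measured in a quench, with no reference to an eigenbasis. Fill $A$ with a spin string that has no cyclic symmetry, and leave the other sites empty. All $N$ values of $\Phi$ then occur with equal weight, and in each sector with simple $h$ the time average of $N_A$ is $\sum_aw_a^2$. The long-time imbalance $(2N_A-N)/N$ therefore equals the flux average of $Q$, up to $O(1/L)$. Its sample average tends to $0$ in region I and to $1$ in region III. In region II it stays away from both values.

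{\em Conclusions.---}We have shown that the infinite-$U$ extended Aubry-Andr\'e-Harper-Hubbard ring has three phases in the thermodynamic limit, separated by the lines $\mu=1$, $V=2\mu$ and $V=2$. In the intermediate phase typical eigenstates obey a volume law and have particle-number deviations of order $\sqrt L$. The first property comes from the uniform analyticity of the orbitals, and the second from a conserved unitary that requires both the hopping and its dual to vanish.

Several questions are left open. We have not treated irregular sizes, the phase boundaries themselves, open chains at irrational $\alpha$, level statistics or Fock-space dimensions. The most important question is finite interaction, where Ref.~\cite{Tu} pictures the chain as ergodic blocks joined by weak bonds. The operator $W$ gives this question a concrete form, since one can ask how fast a finite coupling makes it decay.

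\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{SUPPLEMENTAL MATERIAL}

Section I derives the duality and the secular equation. Sections II and III prove the three lemmas. Section IV treats the extended and localized regions, and Sec.~V passes from orbitals to many-body eigenstates. Throughout, $\omega=e^{2\pi ip/L}$ and $L\ge3$.

\section{I. Duality and secular equation}

Applying Eq.~(\ref{h}) to a plane wave gives
\begin{equation}
h|m\rangle=2\cos(k+2\pi mp/L)\,|m\rangle+e^{i\delta}\tau_m|m+1\rangle+e^{-i\delta}\tau_{m-1}|m-1\rangle .
\end{equation}
In this basis $h$ is therefore $V/2$ times the original matrix with the replacements
\begin{equation}
(\mu,V,\delta,k)\to(2\mu/V,\ 4/V,\ k,\ -\delta).\label{dual}
\end{equation}

The function $\det(z-h)$ is a trigonometric polynomial of degree at most $L$ in each of $\delta$ and $k$. It has period $2\pi/L$ in both, so only the harmonics $0,\pm1$ of $x$ and $y$ occur. Its dependence on $k$ comes from the two permutations that wind around the ring, and equals $-2\cos(Lk)\prod_jt_j$. In the dual basis, its dependence on $\delta$ is seen to be $-2\cos(L\delta)\prod_m\tau_m$.

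The identity $\prod_{j=0}^{L-1}[u-\cos(\vartheta+2\pi j/L)]=2^{1-L}[T_L(u)-\cos L\vartheta]$ gives
\begin{equation}
\prod_jt_j=\Lambda(b-\cos x),\qquad\prod_m\tau_m=\Lambda(\tilde b-\cos y),\qquad\Lambda=2^{1-L}(-\mu)^L .
\end{equation}
This fixes every harmonic except the constant one, and proves Eq.~(\ref{chambers}) with $C_L=2(-1)^{p+1}\Lambda$. The formula is known \cite{Chambers,HK}.

\section{II. Uniform analyticity}

\subsubsection{A. Proof of Lemma 1}

For every $u\in[f_-,f_+]$ the polynomial $\Delta-u$ has only real roots, because they are eigenvalues of a Hermitian matrix. By Rolle's theorem all critical points of $\Delta$ are real. No critical value lies in $(f_-,f_+)$, since a small change of $u$ would otherwise create nonreal roots. The simply connected domain $\Omega$ thus contains no critical value, and $\Delta^{-1}$ has $L$ univalent branches $E_a$ on it. For real $(x,y)$ with $f\in\Omega$, the eigenvalues of $h$ are the distinct numbers $E_a(f)$.

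Fix $u\in\Omega$. Put $z=E_a(u)$, $\varrho={\rm dist}(u,\partial\Omega)$ and $d=\max_\pm|u-f_\pm|\ge\varrho$. By Koebe's one-quarter theorem \cite{Duren}, the image under $E_a$ of the disk of radius $\varrho$ about $u$ contains the disk
\begin{equation}
B=\{\zeta:|\zeta-z|<\rho\},\qquad\rho=\frac{\varrho}{4|\Delta'(z)|}.\label{koebe}
\end{equation}
On $B$ we have $|\Delta-u|<\varrho$, so the Schwarz lemma gives $|\Delta(\zeta)-u|\le4|\Delta'(z)|\,|\zeta-z|$ there.

Now keep $z$ fixed and let $K(x,y)=\adj[z-h(x,y)]/C_L$. For any real $(x,y)$, let $\epsilon_n$ and $\psi_n$ be the eigenvalues and eigenvectors of $h(x,y)$. Since $\Delta(\epsilon_n)=f(x,y)$,
\begin{equation}
K(x,y)=\sum_n\frac{\Delta(z)-\Delta(\epsilon_n)}{z-\epsilon_n}\,|\psi_n\rangle\langle\psi_n| ,
\end{equation}
where the quotient means $\Delta'(z)$ if $\epsilon_n=z$. A quotient with $\epsilon_n\in B$ has modulus at most $4|\Delta'(z)|$. Any other has modulus at most $d/\rho$. Hence $\|K\|\le4|\Delta'(z)|\,d/\varrho$ for all real $(x,y)$.

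The entries of $K$ are trigonometric polynomials of degree less than $L$ in $\delta$ and in $k$. If such a polynomial in $\delta$ is bounded by $M$ on the real axis, the maximum principle bounds it by $Me^{L|{\rm Im}\,\delta|}$ everywhere. Applying this to the matrix elements of $K$ between unit vectors, once in each variable, we get
\begin{equation}
\|K(x,y)\|\le4|\Delta'(z)|\,\frac d\varrho\,e^{|{\rm Im}\,x|+|{\rm Im}\,y|},\qquad(x,y)\in\mathbb C^2 .
\end{equation}
Finally, choose $u=f(x,y)$ and define $\Pi_a=\adj[E_a(f)-h]/[C_L\Delta'(E_a(f))]$. This function is holomorphic, equals the eigenprojector at real points and obeys Eq.~(\ref{anal}). Its rank is at most one because $E_a(f)-h$ is singular. $\square$

\subsubsection{B. Proof of Lemma 2}

We have $\bar p\equiv\pm L'\pmod L$, where $L'$ is the preceding denominator. The partial quotients of $L'/L$ are those of $\alpha$ in reverse order. They are bounded, so all limit points of $\bar p/L$ are irrational. Pass to a subsequence on which $\bar p/L$, $b$ and $\tilde b$ converge.

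The limits of $b$ and $\tilde b$ lie in $(-1,1)$, so the limiting $f$ satisfies $f_-<0<f_+$. At an extremum neither factor of $f$ vanishes. There $f$ is strictly monotone in both $\cos x$ and $\cos y$, which forces $(x,y)\in(\pi\mathbb Z)^2$. Thus the limiting $f$ maps a complex neighborhood of $\mathcal D$ into the limiting $\Omega$. On compact subsets of this neighborhood, the bound (\ref{anal}) is uniform in $a$ and in large $L$.

Since $\Pi_a$ has rank at most one, $|w_a|=|\Tr P\Pi_a|\le\|\Pi_a\|$. So the holomorphic functions $w_a$ and $Q$ are locally uniformly bounded, and Montel's theorem gives the first statement.

Suppose that the second statement fails. Then for some $\varepsilon>0$ there are sizes $L_i\to\infty$ and orbitals with ${\rm Prob}(g<1/i)>\varepsilon$. The range of $x$ consists of $L$ cells of length $2\pi$. By Eq.~(\ref{cov}), the same inequality holds with $x$ uniform in $[0,2\pi)$ for some position of $A$.

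Pass to a convergent subsequence. The limit $g_\infty\ge0$ is real analytic on the connected set $\mathcal D$ and is not identically zero, so it is positive almost everywhere. Hence there are $c>0$ and an open set on which $g_\infty\ge2c$, which has compact closure in $\mathcal D\cap(0,2\pi)^2$ and fills more than a fraction $1-\varepsilon$ of the square. The law of $(x,\,y\bmod2\pi)$ tends weakly to the uniform law (Sec.~V A). Therefore ${\rm Prob}(g\ge c)>1-\varepsilon$ for large $i$, a contradiction. $\square$

\section{III. Diagonal of the hidden charge}

Here we prove Lemma 3. Write $l=j+r\bar p$ with $-L/2<r\le L/2$, so that $\omega^{l-j}=e^{2\pi ir/L}$. Summing a geometric series gives
\begin{equation}
\langle l|e^{i\xi\tilde X_i}|j\rangle=e^{2\pi ir(m_i+1)/L}\,d_r,\qquad
|d_r|^2=\frac{\sin^2(\xi/2)}{L^2\sin^2[(\xi+2\pi r)/2L]}\le\frac{\rm const}{1+r^2}.
\end{equation}
Let $X_i(j)$ denote the entries of $X_i$. Then Eq.~(\ref{W}) yields
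\begin{equation}
W_{jj}=\sum_r|d_r|^2\,e^{2\pi ir(m_1-m_2)/L}\,e^{i\eta[X_1(j)-X_2(j+r\bar p)]}.
\end{equation}
Pass to a subsequence on which $n_i/L\to s_i$ and $(m_1-m_2)/L\to\sigma$ modulo one. By regularity, the limits of $\xi$ and $\eta$ lie in $(0,2\pi)$. As a function of $s=j/L$, the diagonal converges boundedly and almost everywhere to
\begin{equation}
F(s)=\sum_{r\in\mathbb Z}c_r\,e^{i\eta[\{s-s_1\}-\{s-s_2+r\beta\}]},\qquad
c_r=e^{2\pi ir\sigma}\frac{\sin^2(\xi/2)}{(\xi/2+\pi r)^2}\ne0,
\end{equation}
where braces denote the fractional part. Thus $L^{-1}\Tr[(P-\bar w)W]$ tends to the continuous function
\begin{equation}
G(s)=\int_s^{s+1/2}F-\frac12\int_0^1F .
\end{equation}

If $G\equiv0$, then $F(s)=F(s+\frac12)$ almost everywhere. We exclude this by looking at the jumps of $F$. Its series converges uniformly, and the $r$th term is a step function that can jump only at $s_1$ and at $s_2-r\beta$. Because $\beta$ is irrational, the points $s_2-r\beta$ are distinct and no two of them differ by $1/2$. Choose $r$ such that $s_*=s_2-r\beta$ is neither $s_1$ nor $s_1+\frac12$. Then $F$ has a jump of modulus $|c_r|\,|e^{i\eta}-1|>0$ at $s_*$ and is continuous at $s_*+\frac12$. Hence $G\not\equiv0$. $\square$

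\section{IV. Extended and localized regions}

\subsubsection{A. Region III}

Let $D_n$ be the determinant of $E-h$ restricted to $n<L$ consecutive sites. It is the upper left entry of a product of $n$ matrices $\left(\begin{smallmatrix}E-v_j&-t_{j-1}\\t_j&0\end{smallmatrix}\right)$. We use the theorem of Jitomirskaya and Marx \cite{JM}. For irrational $\alpha$, $V>2\max(1,\mu)$ and $E$ in the spectrum $\Sigma$ of the infinite chain, the Lyapunov exponent of this product is
\begin{equation}
\lambda=\ln\frac{V+\sqrt{V^2-4\mu^2}}{4}.
\end{equation}
The mean $I$ of $\ln|1+\mu\cos\vartheta|$ is $\ln(\mu/2)$ for $\mu\ge1$ and $\ln[(1+\sqrt{1-\mu^2})/2]$ for $\mu\le1$. So $\gamma=\lambda-I$ is positive in region III.

Fix $\varepsilon>0$. For continuous cocycles over an irrational rotation, the Lyapunov exponent bounds the growth from above uniformly in the phase \cite{Furman}. Hence for each $E\in\Sigma$, some fixed number $n_0$ of factors has norm below $e^{(\lambda+\varepsilon)n_0}$ at every phase. This inequality persists for nearby energies and frequencies. The set $\Sigma$ is compact, and the spectra of the rings approach it \cite{Bellissard}. Submultiplicativity, and the same argument for the scalar product, then give
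\begin{equation}
|D_n|\le C_\varepsilon e^{(\lambda+\varepsilon)n},\qquad|t_{j+1}\cdots t_{j+n}|\le C_\varepsilon e^{(I+\varepsilon)n}
\end{equation}
for all large $L$, all phases and all eigenvalues $E$.

For $j\ne l$, the entry $\adj(E-h)_{jl}$ is a sum over the two paths from $j$ to $l$. Each term is the product of hoppings along the path times the determinant of the remaining sites. Therefore
\begin{equation}
|\adj(E-h)_{jl}|\le C'_\varepsilon\,e^{(\lambda+\varepsilon)L-\gamma|j-l|},
\end{equation}
where $|j-l|$ is the distance on the ring. The bound also holds for $j=l$.

We next bound the denominator of $\Pi_a$. The real points of the disk (\ref{koebe}), taken at $u=f(x,y)$, are eigenvalues of $h$ for some real phases. Hence $\rho\le2+2\mu+V$, which means $|\Delta'(E_a)|\ge\varrho/[4(2+2\mu+V)]$. In region III we have $1+|b|=o(|\tilde b|)$, so $\varrho\ge|\tilde b|\,(1-|\cos x|-o(1))$. Also $|C_L\tilde b|\ge2e^{\lambda L}$. Combining these facts, for any $\varepsilon,\varepsilon'>0$ and all large $L$,
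\begin{equation}
|\langle j|\Pi_a|l\rangle|\le e^{\varepsilon L-\gamma|j-l|}\qquad\text{for all }a,\text{ whenever }|\cos x|\le1-\varepsilon'.\label{loc}
\end{equation}

Now $\sum_aw_a(1-w_a)=\sum_a\sum_{j\in A,\,l\notin A}|\langle j|\Pi_a|l\rangle|^2$. Pairs with $|j-l|\ge2\varepsilon L/\gamma$ contribute at most $L^3e^{-2\varepsilon L}$. In every other pair, $j$ lies within $2\varepsilon L/\gamma$ of an end of $A$. Since $\sum_{a,l}|\langle j|\Pi_a|l\rangle|^2=1$, those pairs contribute at most $4\varepsilon L/\gamma+2$. By Eq.~(\ref{sum}), $Q\to1$ in probability.

\subsubsection{B. Region I}

The duality (\ref{dual}) maps region I into region III. So Eq.~(\ref{loc}) holds in the plane-wave basis whenever $|\cos y|\le1-\varepsilon'$. For a fixed integer $r\ne0$,
\begin{equation}
\sum_j|\psi_a(j)|^2e^{2\pi irj/L}=\sum_m\langle m|\Pi_a|m+r\bar p\rangle .
\end{equation}
The distance from $r\bar p$ to $0$ on the ring is at least $c_rL$ for some $c_r>0$, because all limit points of $\bar p/L$ are irrational. Each of these Fourier coefficients therefore tends to zero, uniformly in $a$. By Weyl's criterion, $\max_a|w_a-\bar w|\to0$. Thus $Q\to0$ in probability, and the Proposition is proved.

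\section{V. From orbitals to many-body eigenstates}

\subsubsection{A. Spin sector}

Label the particles by increasing position, starting from the left end of $A$. Hopping preserves this order except across the bond that closes the ring, where it shifts the spins cyclically. The fermionic signs are those of spinless particles. If $\chi$ is an eigenvector of the cyclic shift, the charges thus see a flux $\Phi$, and an on-site gauge transformation gives Eq.~(\ref{h}) \cite{OS}.

Every nontrivial power of the shift has trace at most $2^{N/2}$. Each value of $\Phi$ therefore has multiplicity $2^N/N+O(2^{N/2})$, and the law of $\Phi$ tends to the uniform law. Given $\Phi$ and $\chi$, the set $\mathcal S$ is a uniformly random $N$-element subset of the orbitals.

The reduced state of $A$ is block diagonal in its particle number $m$. Each block is the tensor product of the corresponding block of $\phi_{\mathcal S}$ and the reduced state of the first $m$ spins. If $p_m$ is the weight of the block and $S_m(\chi)$ is the entropy of those spins, then
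\begin{equation}
S=S(\phi_{\mathcal S})+\sum_mp_mS_m(\chi).
\end{equation}
The last term is nonnegative for every $\chi$. In our basis $\chi$ is a sum of at most $N$ product states, so this term is at most $\ln N$.

\subsubsection{B. Entanglement entropy}

Let $z_1,\dots,z_\ell$ be the eigenvalues of the correlation matrix of $\phi_{\mathcal S}$ on $A$. Then $S(\phi_{\mathcal S})$ is the sum of their binary entropies \cite{Peschel}. The variance of $N_A$ is
\begin{equation}
\mathcal V=\sum_iz_i(1-z_i)=\sum_{a\in\mathcal S,\,a'\notin\mathcal S}|P_{aa'}|^2,\qquad P_{aa'}=\langle\psi_a|P|\psi_{a'}\rangle .
\end{equation}
The binary entropy of $z$ lies between $4\ln2\,z(1-z)$ and $2\ln2\sqrt{z(1-z)}$. Hence (see also Ref.~\cite{Klich})
\begin{equation}
4\ln2\,\mathcal V\le S(\phi_{\mathcal S})\le2\ln2\sqrt{\ell\,\mathcal V}.
\end{equation}

We have $\sum_{a'\ne a}|P_{aa'}|^2=w_a(1-w_a)$. By Eq.~(\ref{sum}), $\mathcal V\le L(1-Q)/4$ for every $\mathcal S$. This gives the upper bound on $S$ in region III.

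The mean of $\mathcal V$ over $\mathcal S$ is $\nu(1-\nu)L(1-Q)/4+o(L)$. Exchanging one element of $\mathcal S$ changes $\mathcal V$ by at most $1/2$, so Azuma's inequality for random permutations bounds its fluctuations by $O(\sqrt L)$. With probability tending to one,
\begin{equation}
S\ge\nu(1-\nu)\ln2\,(1-Q)\,L-o(L).
\end{equation}
This gives the volume law in regions I and II.

\subsubsection{C. Particle number}

The deviation $O=\sum_{a\in\mathcal S}(w_a-\bar w)$ is a sum sampled without replacement. Its mean is zero and its variance is
\begin{equation}
\frac{N(L-N)}{L(L-1)}\,\frac{LQ}{4}.
\end{equation}
Chebyshev's inequality gives the upper bound on $|O|$ in region I.

If $Q\ge c$, the variance is of order $L$ while the summands are bounded by one. H\'ajek's central limit theorem \cite{Hajek} then shows that $O$, divided by its standard deviation, is asymptotically normal. So for each $\varepsilon$ there is $c'>0$ such that $|O|\ge c'\sqrt L$ with probability at least $1-\varepsilon$. This gives the lower bounds in regions II and III and completes the proof of the Theorem. $\square$

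These deviations are not explained by a dependence on energy. Indeed,
\begin{equation}
\sum_a(w_a-\bar w)E_a=\Tr[(P-\bar w)h]=\sum_{j\in A}v_j=O(1),
\end{equation}
while $\Tr h=0$ and $\Tr h^2$ is of order $L$. The same limit theorem, applied to linear combinations, shows that $O$ and the total energy are asymptotically independent on the scale $\sqrt L$.

\end{document}
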